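\documentclass[a4paper,11pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\As{\mathcal{A}}
\def\Bs{\mathcal{B}}
\def\Ds{\mathcal{D}}
\def\Ps{\mathcal{P}}

\begin{document}
\begin{frontmatter}
\title{On tree duality and obstructions of bounded pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tree duality and bounded pathwidth duality are two basic reasons for a Constraint Satisfaction Problem to be tractable. The first corresponds to monadic Datalog, the second to linear Datalog. A structure has both properties if it has an obstruction set consisting of trees of bounded pathwidth, and such structures were characterized by Carvalho, Dalmau and Krokhin.

We prove the converse: every finite relational structure with both tree duality and bounded pathwidth duality has an obstruction set consisting of trees of bounded pathwidth. The result extends to duality pairs with a finite right side. It also implies that an arc monadic Datalog query which is definable in linear Datalog, with predicates of any arity, is definable by a layered monadic program.
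\end{abstract}
\end{frontmatter}

\section{Introduction}
\noindent
Our subject is the shape of the obstructions to a homomorphism into a fixed relational structure. We first fix the terminology.

A {\em structure} $G$ consists of a finite set $V(G)$ of vertices and a relation on $V(G)$ for each symbol of a finite signature. The members of these relations are the {\em tuples} of $G$. A {\em homomorphism} is a map between the vertex sets of two structures that preserves every relation, and $G\to H$ means that one exists. A structure is a {\em core} if all its endomorphisms are automorphisms. A structure is a {\em tree} (a {\em forest}) if the bipartite incidence multigraph of its vertices and tuples is a tree (a forest). Paths and components also refer to this multigraph, and a substructure containing a tuple contains all its vertices.

A {\em path decomposition} of $G$ is a sequence of vertex sets, called {\em bags}, such that every tuple lies in a bag and the bags containing any given vertex form a nonempty interval. The {\em width} of $G$ is the least $k$ for which $G$ has a path decomposition with bags of size at most $k$. This is the pathwidth plus one, and only the empty structure has width $0$.

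A family $\As$ is an {\em obstruction set} for $D$ if, for every structure $G$, we have $G\not\to D$ exactly when some member of $\As$ maps to $G$. The structure $D$ has {\em tree duality} if it has an obstruction set of trees, and {\em bounded pathwidth duality} if it has an obstruction set of bounded width. See \cite{BKL} for a survey.

Tree duality is well understood. Let $\Ps(D)$ be the structure on the nonempty subsets of $V(D)$ in which $(X_1,\ldots,X_m)$ belongs to the relation $R$ if $R^D\cap(X_1\times\cdots\times X_m)$ projects onto every $X_i$.

\begin{theorem}[\cite{FV,DP}]\label{th:set}
A structure $D$ has tree duality if and only if $\Ps(D)\to D$. This holds if and only if the property $G\not\to D$ is definable in monadic Datalog.
\end{theorem}

Bounded pathwidth duality also has a logical description. Recall that a relation is {\em pp-definable} in $D$ if it can be defined from the relations of $D$ and equality by conjunction and existential quantification.

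\begin{theorem}[\cite{Dal,LT}]\label{th:linear}
A structure $D$ has bounded pathwidth duality if and only if the property $G\not\to D$ is definable in linear Datalog. If a core has bounded pathwidth duality, then so does its expansion by finitely many pp-definable relations.
\end{theorem}

Carvalho, Dalmau and Krokhin \cite{CDK} studied the structures that have an obstruction set consisting of {\em trees of bounded pathwidth}. They characterized them by polymorphisms, and also by monadic Datalog programs in which the use of non-linearity is stratified. Such structures have both of the above dualities. This leaves the question whether they are the only ones. We prove that they are.

\begin{theorem}\label{th:main}
If a structure has both tree duality and bounded pathwidth duality, then it has an obstruction set consisting of trees of bounded pathwidth.
\end{theorem}

Some special cases were known. A structure with a finite obstruction set has a finite obstruction set of trees \cite{NT}. A structure preserved by the two operations of a lattice has an obstruction set of caterpillars \cite{CDK2}. The closest result is due to Lutz and Sabellek \cite{LS} and concerns atomic queries in the description logic $\mathcal{EL}$, where information moves only towards the root of a tree. They prove that such a query is definable in linear Datalog if and only if its minimal tree witnesses have bounded pathwidth.

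Theorem~\ref{th:main} is easy if $D$ has an obstruction set $\As$ that is an antichain of core trees. For $T\in\As$ we find $T'\to O\to T$ with $O$ of bounded width and $T'\in\As$. Then $T'=T$, so $T$ embeds in $O$. In general, however, alternating between the two dualities gives an infinite descending sequence, and nothing bounds the width of the trees in it. Nor can one show that trees of bounded pathwidth derive everything that arc consistency derives, as this is false (Example~\ref{ex:bits}).

In Section~\ref{sec:lists} we measure how much can be derived from trees of a given width. Consistency with respect to such trees was used before by Barto, Kozik and Willard \cite{BKW}. In Section~\ref{sec:pass} we use bounded pathwidth duality to pass from one solution of an instance to another. The argument there is a variant of the classical lower bound on the pathwidth of complete trees. In Section~\ref{sec:chains} we use the same hypothesis a second time, to reduce to instances that are chains of small pieces, and prove Theorem~\ref{th:main}. The induction over chains is in the spirit of the limitedness theory of distance automata \cite{Sim}. Section~\ref{sec:cons} contains the consequences for duality pairs and for Datalog.

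\section{Lists and narrow trees}\label{sec:lists}
\noindent
Until the end of Section~\ref{sec:chains} we fix a structure $D$ with both dualities. Passing to a homomorphically equivalent structure does not change the obstruction sets, so we assume that $D$ is a core. We also fix a homomorphism $f:\Ps(D)\to D$.

Given a nonempty family of homomorphisms $G\to D$, the {\em value set} of a vertex $x$ is the set of its images. Sending each vertex to its value set is a homomorphism $G\to\Ps(D)$, which we can compose with $f$. For the family of all automorphisms of $D$ this gives an endomorphism that is constant on the orbits. Since $D$ is a core, the orbits are trivial. Hence the identity is the only endomorphism of $D$, and every one-element set is pp-definable.

We call the pp-definable subsets of $V(D)$ {\em admissible}. If $X$ is admissible and $\emptyset\ne Y\subseteq X$, then $f(Y)\in X$. To see this, write $X$ as the set of images of a vertex $x$ under all homomorphisms from some structure $G$, and apply the previous paragraph to those homomorphisms that send $x$ into $Y$.

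We add the equality relation to $D$ and write $\rho$ for the largest arity. An {\em instance} is a structure $I$ in this signature, together with an admissible {\em list} $\ell(x)$ for each vertex $x$. A {\em solution} is a homomorphism to $D$ that maps every vertex into its list. An instance {\em over} $I$ is a structure with a specified homomorphism to $I$ and with the lists pulled back along it. Any other function on $V(I)$ is pulled back in the same way and keeps its name.

The map $f$ preserves equality and the admissible sets. So Theorems~\ref{th:set} and~\ref{th:linear} apply to the expansion of $D$ by these relations and give the following.

\begin{lemma}\label{lem:obs}
There is a number $k\ge1$ with this property. If an instance $I$ has no solution, then some tree over $I$ has no solution, and some instance of width at most $k$ over $I$ has no solution.
\end{lemma}

We fix this $k$. A {\em support} on $I$ is a homomorphism $A:I\to\Ps(D)$ with $A(x)\subseteq\ell(x)$ for all $x$. The value sets of a nonempty family of solutions form a support. If $A$ is a support, then $f\circ A$ is a solution. If $A$ is a support on a tree, then every solution of a subtree with values in $A$ extends, one tuple at a time, to a solution of the whole tree with values in $A$.

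We need one observation on width. Suppose we attach any number of structures of width at most $t$ to a structure of width at most $p$, each at a single vertex. The result has width at most $p+t$. Indeed, for each attached structure we can repeat a bag containing the vertex of attachment, and add the bags of that structure to the repeated copies. A path has width at most $\rho$. It follows that the smallest subtree containing $q$ given vertices of a tree has width at most $q\rho$.

Let $t\ge1$. An instance $I$ is {\em $t$-consistent} if every tree of width at most $t$ over $I$ has a solution. For $x\in V(I)$ let $L_t(x)$ be the set of those $a\in V(D)$ for which the following holds: for every tree of width at most $t$ over $I$ and each of its vertices $y$ over $x$, some solution maps $y$ to $a$. These sets are admissible, and
$$
\ell(x)\supseteq L_1(x)\supseteq L_2(x)\supseteq\cdots.
$$
We think of $t$ as time.

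\begin{lemma}\label{lem:time}
Let $I$ be $(t+p)$-consistent, where $t,p\ge1$.
\begin{enumerate}[{\rm(i)}]
\item Every tree $T$ of width at most $p$ over $I$ has solutions with all values in $L_t$. The value sets $X(y)$ of these solutions satisfy $L_{t+p}(y)\subseteq X(y)\subseteq L_t(y)$.
\item Suppose $L_t=L_{t+p}$ on a set $Z\subseteq V(I)$. Replace the list of each $x\in Z$ by $\{f(L_t(x))\}$, and the lists of any other vertices $x$ we choose by $L_t(x)$. The new instance is $p$-consistent.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $L_t(y)$ is an intersection of finitely many value sets of vertices in trees of width at most $t$ over $I$. Attach these trees to $T$ at $y$, for every $y$. We get a tree of width at most $t+p$ over $I$. The restrictions of its solutions to $T$ are exactly the solutions with values in $L_t$. This proves (i).

For (ii), take $T$ and $X$ as in (i). The solution $f\circ X$ has its values in the admissible sets $L_t$, and $X=L_t$ on the vertices over $Z$.
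\end{proof}

\section{Passing between two solutions}\label{sec:pass}
\noindent
A {\em chain} is an instance given as a union $G_1\cup\cdots\cup G_N$ of subinstances, its {\em pieces}, where $G_i$ and $G_j$ are disjoint for $|i-j|\ge2$. Its {\em columns} are the sets $V(G_i)\cap V(G_{i+1})$ for $1\le i<N$. They are pairwise disjoint.

Put $q=2k$ and $h=kq$. Throughout this section $I=I_1\cup\cdots\cup I_h$ is a chain with columns $C_1,\ldots,C_{h-1}$. Two further sets $C_0\subseteq V(I_1)\setminus C_1$ and $C_h\subseteq V(I_h)\setminus C_{h-1}$ are given, and here we count them as columns too. We are also given
\begin{itemize}
\item a support $A$ on $I$,
\item a nonempty set $S(x)\subseteq A(x)$ for every vertex $x$ of a column, and
\item a solution $g$ of $I$ with $g(x)=f(S(x))$ for all these vertices.
\end{itemize}

Let $T$ be a tree over $I$. Its vertices over the columns are called {\em column vertices}. For a set $Q$ of column vertices, consider the solutions of $T$ with values in $A$ everywhere and in $S$ on $Q$. We write $X_Q(z)$ for the value set of $z$ in this family. In particular, $X_\emptyset=A$. We assume that every tree $T$ over $I$ satisfies two conditions.
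\begin{enumerate}[{\rm(A)}]
\item If $|Q|\le q+1$ and $y\in Q$, then $X_Q(y)=S(y)$.
\item If $y$ lies over $C_j$ and $z$ lies over $C_{j+1}$, then $X_{\{y\}}(z)=A(z)$.
\end{enumerate}
Thus a few restrictions to $S$ do not disturb each other, and a single one is not felt in the next column. By (A), the map $X_Q$ is a support on $T$ whenever $|Q|\le q+1$. We first show that a restriction is not felt $q$ columns later even if some others are present.

\begin{lemma}\label{lem:fade}
Let $Q$ be a set of fewer than $q$ column vertices of $T$. If $y$ lies over $C_j$ and $z$ lies over $C_{j+q}$, then $X_{Q\cup\{y\}}(z)=X_Q(z)$.
\end{lemma}

\begin{proof}
For $0\le i\le q$ let $y_i$ be the first vertex over $C_{j+i}$ on the path from $y$ to $z$. These vertices exist, they are distinct, and they occur in this order, starting with $y_0=y$. Let $Y_i$ be the set of vertices whose path to $z$ contains $y_i$. We have $Y_0\subset Y_1\subset\cdots\subset Y_q$, so $Q$ misses $Y_{i+1}\setminus Y_i$ for some $i<q$.

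All solutions in this proof have their values in $A$. Take $a\in X_Q(z)$ and a solution $\phi$ with $\phi(z)=a$ and with values in $S$ on $Q$. By (B) there is a solution $\phi_1$ with $\phi_1(y_{i+1})=\phi(y_{i+1})$ and $\phi_1(y_i)\in S(y_i)$. By (A), applied to $Q\cup\{y,y_i\}$, there is a solution $\phi_2$ with $\phi_2(y_i)=\phi_1(y_i)$ and with values in $S$ on $Q\cup\{y\}$.

Use $\phi_2$ on $Y_i$, use $\phi_1$ on $Y_{i+1}\setminus Y_i$, and use $\phi$ elsewhere. The maps agree at the separating vertices $y_i$ and $y_{i+1}$, so we obtain a solution. It maps $z$ to $a$ and has values in $S$ on $Q\cup\{y\}$. The other inclusion is trivial.
\end{proof}

\begin{lemma}\label{lem:pass}
The instance $I$ has a solution that agrees with $g$ on $C_0$ and with $f\circ A$ on $C_h$.
\end{lemma}

\begin{proof}
Suppose not, and impose the required values as one-element lists. We apply Lemma~\ref{lem:obs} twice. It gives a tree $T$ over $I$, and then an instance of width at most $k$ over $T$, that has no solution with the required values over $C_0\cup C_h$. From now on we use the original lists of $I$.

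For $1\le p\le k$ let $T_p$ be the forest formed by the vertices and tuples of $T$ over $I_1\cup\cdots\cup I_{pq}$. Let $T_0$ consist of the vertices over $C_0$, with no tuples. We prove the following for $0\le p\le k$.
\begin{quote}
$(*)$ Let $U$ be a component of $T_p$ and let $Q$ be a set of at most $2(k-p)$ column vertices of $T$. Every instance $O$ of width at most $p$ over $U$ has a solution that agrees with $g$ over $C_0$ and with $f\circ X_Q$ over $C_{pq}$.
\end{quote}
For $p=k$ we have $U=T$ and $X_Q=A$, which gives the desired contradiction. For $p=0$ the instance $O$ is empty. Let $p\ge1$ and assume $(*)$ for $p-1$.

Take a path decomposition of $O$ with nonempty bags of size at most $p$. Call a bag {\em low} if it is mapped into a single component of $T_{p-1}$. The low bags cut the decomposition into intervals. Consecutive intervals share a low bag, and only the two end bags of an interval can be low. Fix an interval, and let $O'$ consist of the vertices and tuples contained in its bags. It is enough to find a solution of $O'$ that has the values required in $(*)$ and agrees with $g$ on the low end bags. These solutions fit together, because a vertex shared by two intervals lies in a low end bag of each.

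The low end bags are mapped into at most two components of $T_{p-1}$. We call these components {\em marked}. Delete their tuples from $U$. Among the components of the remaining forest, discard those that consist of a single vertex of a marked component and no tuple. The others are the {\em branches}.

Since $U$ is a tree, a branch $W$ has at most one vertex in each marked component. Such a vertex lies in a tuple outside $T_{p-1}$, so it lies over $C_{(p-1)q}$. Let $Q_W$ be obtained by adding these at most two vertices to $Q$. Then $|Q_W|\le2(k-p+1)\le q$. Adding the vertices one at a time, we get from Lemma~\ref{lem:fade} that
\begin{equation}\label{eq:top}
X_{Q_W}(z)=X_Q(z)\qquad\hbox{for every $z$ over $C_{pq}$.}
\end{equation}

We define a map on $V(O')$ in three steps.
\begin{enumerate}[(1)]
\item Over the marked components we use $g$.
\item Let $V\subseteq U$ be an unmarked component of $T_{p-1}$. It is contained in a branch $W$. No bag of our interval is mapped entirely into $V$, so the part of $O'$ over $V$ has width at most $p-1$. On this part we use the solution given by $(*)$ for $V$ and $Q_W$.
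\item Every remaining vertex lies over a vertex $z$ of some branch $W$. We map it to $f(X_{Q_W}(z))$.
\end{enumerate}

This map respects the lists, and it preserves the tuples over $T_{p-1}$. Any other tuple lies over a tuple of some branch $W$. We claim that all its vertices are mapped according to the solution $f\circ X_{Q_W}$. This is clear for those treated in step~(3). The others lie over $C_{(p-1)q}$. For those treated in step~(2) the claim is part of $(*)$. Those treated in step~(1) lie over $Q_W$, where $g=f\circ S=f\circ X_{Q_W}$ by (A). So we have defined a solution.

It agrees with $g$ on the low end bags and over $C_0$, by steps (1) and~(2). The vertices over $C_{pq}$ are treated in step~(3), so they get the required values by equation~\eqref{eq:top}. This proves $(*)$.
\end{proof}

\section{Solving chains}\label{sec:chains}
\noindent
Let $G$ be an instance with a specified set of {\em boundary} vertices. If $\pi$ assigns to each boundary vertex $x$ an element of $\ell(x)$, we write $G^\pi$ for the instance in which these lists are replaced by $\{\pi(x)\}$. We call $G$ {\em $s$-tame} if $G^\pi$ has a solution whenever it is $s$-consistent. Tameness is preserved if we shrink the lists of boundary vertices. It is also preserved if we remove from the boundary a vertex whose list has one element.

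The boundary of a piece of a chain is the union of its at most two columns. The {\em weight} of a column $B$ is $\sum_{x\in B}|\ell(x)|$. An {\em $(s,M)$-chain} is a chain whose pieces are $s$-tame and whose columns have weight at most $M$. There is no bound on the number or the size of the pieces.

\begin{theorem}\label{th:chain}
For all $s\ge1$ and $M\ge0$ there is a number $r(s,M)$ such that every $r(s,M)$-consistent $(s,M)$-chain has a solution.
\end{theorem}

We use induction on $M$. The lists of a consistent instance are nonempty, so for $M=0$ all columns are empty and $r(s,0)=s$ works. Let $M\ge1$, and assume that $r(s,M-1)$ exists for every $s$.

\subsection{Flat chains}

A chain is {\em flat} if there is a support $A$ on the union of its columns and of all its pieces except the first and the last, such that $A=\ell$ on the columns and $L_s\subseteq A$ wherever $A$ is defined. Here $s$ is the parameter of tameness. We treat this case first.

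\begin{lemma}\label{lem:flat}
For every $s$ there is an $s'$ such that every $s'$-consistent flat $(s,M)$-chain has a solution.
\end{lemma}

\begin{proof}
Let $q$ and $h$ be as in Section~\ref{sec:pass}, and put
$$
R=\max\{s,\ r(s,M-1),\ (q+1)\rho\}.
$$
By Ramsey's theorem there is an $n$ such that every two-colouring of the triples of an $n$-element set has a homogeneous subset of size $\max\{2h+3,M+3\}$. We set $s'=(n+1)R$. In this proof the sets $L_t$ always refer to the whole given chain.

Call a column {\em intact at time $t$} if $L_t=\ell$ on it. Suppose first that no column is intact at time $nR$. Replacing the lists on the columns by $L_{nR}$ gives an $(s,M-1)$-chain. It is $R$-consistent by Lemma~\ref{lem:time}(ii), so it has a solution.

Now let $B$ be a column that is intact at time $nR$. We show that the part of the chain to the left of $B$ has a solution that agrees with $f\circ A$ on $B$. By symmetry the same holds on the right, and the lemma follows.

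For $t\le nR$ let $B(t)$ be the leftmost column that is intact at time $t$. As $t$ grows, $B(t)$ can only move to the right, and it never passes $B$. Colour a triple $t<u<v$ from $\{R,2R,\ldots,nR\}$ red if $L_u=L_v$ on $B(t)$, and blue otherwise. In a blue homogeneous set of size $M+3$ the sets $L_u$ on one column would shrink $M+1$ times, which its weight does not allow. So there is a red homogeneous set $t_0<t_1<\cdots<t_{2h+2}$.

Put $C_j=B(t_{2j})$ for $0\le j\le h$ and $t_*=t_{2h+1}$. Let $S=L_{t_*}$ on these columns. By homogeneity
\begin{equation}\label{eq:quiet}
L_t=S\quad\hbox{on $C_j$,}\qquad\hbox{for }t_{2j+1}\le t\le t_*+R.
\end{equation}

Consider the part of the chain to the left of $C_h$. Replace the lists on $C_0,\ldots,C_h$ by $\{f(S(x))\}$, and the lists on its other columns by $L_{t_*}$. No column strictly to the left of $C_h$ is intact at time $t_*$, so we obtain an $(s,M-1)$-chain. It is $R$-consistent by \eqref{eq:quiet} and Lemma~\ref{lem:time}(ii). Hence it has a solution $g$, and $g=f\circ S$ on every $C_j$.

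Suppose $C_j$ and $C_{j+1}$ are the same column for some $j$. This column is intact at time $t_{2j+2}$, so $S=\ell=A$ on it. We can then use $g$ to the left of $C_j$ and $f\circ A$ between $C_j$ and $B$.

Otherwise let $I_j$ be the union of the pieces between $C_{j-1}$ and $C_j$. The support $A$ is defined on $I=I_1\cup\cdots\cup I_h$, and we check the conditions of Section~\ref{sec:pass}. Let $T$ be a tree over $I$.

For (A), take $y\in Q$ and $a\in S(y)=L_{t_*+R}(y)$. The smallest subtree containing $Q$ has width at most $R$. By Lemma~\ref{lem:time}(i) it has a solution with values in $L_{t_*}$ that maps $y$ to $a$. These values lie in $S$ on $Q$ and in $A$ everywhere. So the solution extends to $T$ with values in $A$.

For (B), take $y$ over $C_j$, $z$ over $C_{j+1}$ and $a\in A(z)$. Put $t=t_{2j+1}$. The column $C_{j+1}$ is intact at time $t_{2j+2}\ge t+R$, so $a\in L_{t+R}(z)$. By Lemma~\ref{lem:time}(i) the path between $y$ and $z$ has a solution with values in $L_t\subseteq A$ that maps $z$ to $a$. It maps $y$ into $S(y)$ by \eqref{eq:quiet}, and it extends to $T$ as before.

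Lemma~\ref{lem:pass} now gives a solution of $I$. We continue it with $g$ to the left of $C_0$, and with $f\circ A$ between $C_h$ and $B$.
\end{proof}

\subsection{Arbitrary chains}

\begin{proof}[Proof of Theorem~\ref{th:chain}]
Take $s'$ from Lemma~\ref{lem:flat} and put
$$
r(s,M)=s+r(s',M-1).
$$
Consider an $r(s,M)$-consistent $(s,M)$-chain.

We first replace each piece $G$ by an equivalent piece made of narrow trees. For every boundary assignment $\pi$ for which $G^\pi$ has no solution, tameness gives a tree $T_\pi$ of width at most $s$ over $G^\pi$ with no solution. Regard these as trees over $G$, with the lists of $G$. Take their disjoint union with the boundary of $G$, and identify every vertex over a boundary vertex $x$ with $x$. Call the result $\widehat G$.

The instance $\widehat G$ lies over $G$, and each $T_\pi$ lies over $\widehat G$. So the same boundary assignments extend to solutions of $G$ and of $\widehat G$, and $\widehat G$ is $s$-tame. The chain of the new pieces lies over the old chain, so it is $r(s,M)$-consistent. It is enough to solve the new chain, and from now on $L_t$ refers to it.

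Suppose that $L_s=\ell$ on the boundary of a piece $\widehat G$. Take the value sets of all solutions of each $T_\pi$, with the lists of $G$. They are nonempty and contain the sets $L_s$. In particular they equal $\ell$ over the boundary. Together with the lists of the boundary vertices they therefore define a support $A$ on $\widehat G$ that equals $\ell$ on the boundary. As the trees $T_\pi$ have width at most $s$, the inclusion $L_s\subseteq A$ holds in any instance that contains $\widehat G$ with these lists.

Cut the chain at the columns on which $L_s\ne\ell$. Let $H$ be one of the resulting parts, with the adjacent cutting columns as its boundary. For each boundary assignment $\pi$ the instance $H^\pi$ is an $(s,M)$-chain. Only its first and last pieces are affected by $\pi$, so it is flat by the previous paragraph. By Lemma~\ref{lem:flat}, $H$ is $s'$-tame.

Finally, replace the lists on the cutting columns by $L_s$. The parts $H$ now form an $(s',M-1)$-chain. It is $r(s',M-1)$-consistent by Lemma~\ref{lem:time}(ii), so it has a solution.
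\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Up to isomorphism there are finitely many instances with at most $2k$ vertices. By Lemma~\ref{lem:obs} there is an $s$ such that all of them are $s$-tame, for every choice of the boundary. Put $r=r(s,k|V(D)|)$. We show that the trees of width at most $r$ that do not map to $D$ form an obstruction set.

Let $G$ be a structure in the original signature with $G\not\to D$, and give all its vertices the list $V(D)$. Take an instance $O$ over $G$ with no solution, with a path decomposition $W_1,\ldots,W_N$ whose bags have size at most $k$. Form disjoint copies $W_i\times\{i\}$ of the substructures induced by the bags. For every $x\in W_i\cap W_{i+1}$ join $(x,i)$ to $(x,i+1)$ by an equality tuple. The resulting instance has no solution.

It is a chain, whose $i$th piece consists of the $i$th copy and the equality tuples leading to the next copy. Its pieces have at most $2k$ vertices and its columns have at most $k$. So it is an $(s,k|V(D)|)$-chain. By Theorem~\ref{th:chain} some tree of width at most $r$ over it has no solution.

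Contract the equality tuples of this tree. We obtain a tree in the original signature, and its width is still at most $r$. It maps to $O$, hence to $G$, but not to $D$.
\end{proof}

\section{Duality pairs and monadic programs}\label{sec:cons}
\noindent
Two families of structures form a {\em duality pair} $(\As,\Ds)$ if the structures that map to no member of $\Ds$ are exactly those to which some member of $\As$ maps. Every regular family of forests is the left side of such a pair with $\Ds$ finite \cite{EPTT}, so the next corollary applies to all these families.

\begin{corollary}
Let $(\As,\Ds)$ and $(\Bs,\Ds)$ be duality pairs with $\Ds$ finite and nonempty. If $\As$ consists of forests and $\Bs$ has bounded pathwidth, then there is a duality pair $(\As',\Ds)$ in which $\As'$ consists of forests of bounded pathwidth.
\end{corollary}

\begin{proof}
We may assume that no member of $\Ds$ maps to another. Let $D\in\Ds$ and $G\not\to D$. The disjoint union of $G$ and $D$ maps to no member of $\Ds$, so some $F\in\As$ maps to it. As $F\not\to D$, some component of $F$ does not map to $D$, and this component must map to $G$. Hence $D$ has tree duality. The same argument with $\Bs$ gives bounded pathwidth duality.

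By Theorem~\ref{th:main} each $D\in\Ds$ has an obstruction set $\As_D$ of trees of bounded pathwidth. Let $\As'$ consist of the disjoint unions obtained by choosing one tree from each $\As_D$.
\end{proof}

A Datalog program is {\em arc monadic} if all its derived predicates are unary and each rule has one of two forms. Either it has a single variable and no input atom, or it has exactly one input atom, in which every variable of the rule occurs exactly once. We allow rules with an empty body.

Following \cite{CDK}, we call such a program {\em layered} if its derived predicates can be assigned levels with the following property. In every rule, the derived atoms of the body have level at most that of the head, and at most one of them has the same level as the head. The next corollary concerns unary queries, for which the programs may pass information in both directions along the input relations.

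\begin{corollary}\label{cor:datalog}
If a unary query is definable both by an arc monadic program and by a linear Datalog program, then it is definable by a layered arc monadic program.
\end{corollary}

\begin{proof}
Let the query be given by the predicate $P$ of an arc monadic program. Define a structure $D$ whose vertices are the sets of derived predicates closed under the rules of the first form. Its relation $R$ consists of the tuples that satisfy all rules with input atom $R$. Homomorphisms $G\to D$ are then the models of the program on $G$. So $P(x)$ is derived if and only if all images of $x$ contain $P$.

Expand $D$ by a new unary relation $U$, consisting of the sets that do not contain $P$. Intersection is a homomorphism $\Ps(D)\to D$, so the expansion has tree duality. A structure fails to map to it exactly when $P(x)$ is derived for some $x\in U$. This is definable in linear Datalog, so Theorem~\ref{th:main} applies. Taking $U=\{x\}$ in the input, we get a number $r$ with the following property: $P(x)$ is derived on $G$ if and only if some rooted tree of width at most $r$, on which $P$ is derived at the root, maps to $G$ with its root sent to $x$.

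The rest is the translation of trees into programs from \cite{CDK}, which we include for completeness. Rooted trees are built from single vertices by two operations. The first identifies the roots of two trees. The second adds a tuple consisting of a new root and the roots of given trees. Give rank $0$ to a single vertex and to a single unary tuple. The result of any other operation gets the largest rank of its arguments, increased by one if this maximum is attained more than once.

We show by induction that every rooted tree of width at most $r$ can be built with rank at most $4r$. Take a path that meets all bags. The subtrees disjoint from it have width at most $r-1$, so they need rank at most $b=4(r-1)$. The subtrees hanging at its vertices away from the root need rank at most $b+2$. Building along the path from either end needs rank at most $b+3$. Joining the two parts and continuing to the root needs rank at most $b+4$.

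For each $X\subseteq V(D)$ and $j\le4r$ take a predicate of level $j$. It is to hold at $x$ if some rooted tree of rank at most $j$, whose root has value set $X$, maps to $G$ with the root sent to $x$. The value set of the result of an operation is determined by those of its arguments. So the two operations, together with the rules that raise $j$, give a layered program for these predicates. The query is the union of those predicates for which every member of $X$ contains $P$.
\end{proof}

Our last example shows two things that Theorem~\ref{th:main} does not assert. The minimal tree obstructions with respect to inclusion may have unbounded pathwidth. Moreover, there may be no fixed time at which the sets $L_t$ reach the lists computed by arc consistency.

\begin{example}\label{ex:bits}
Let $D$ have the vertex set $\{00,01,10,11\}$ and the relations
$$
R=\{(ac,ab,bc)\mid a,b,c\in\{0,1\}\},\qquad E=\{00,11\},\qquad U=\{01\}.
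$$
Let $T_n$ be the complete binary tree of depth $n$ in which each inner vertex forms an $R$-tuple with its two children and all leaves are in $E$.
\begin{enumerate}[{\rm(i)}]
\item $D$ has an obstruction set of trees of bounded pathwidth.
\item If we put the root of $T_n$ in $U$, the resulting tree does not map to $D$, but all its proper substructures do.
\item For every $t$ and all large enough $n$, the set $L_t$ at the root of $T_n$ contains $01$.
\end{enumerate}
\end{example}

\begin{proof}
The relations are closed under coordinatewise minimum and maximum, so (i) follows from \cite{CDK2}.

Think of each vertex of a structure as a pair of unknown bits. The tuples of $R$ and $E$ impose equalities between these bits. In $T_n$ the equalities link the two bits of the root, and deleting any tuple breaks the link. This proves (ii).

For (iii), consider a tree over $T_n$, rooted at a vertex $y$ over the root of $T_n$. If $y$ cannot be mapped to $01$, then its two bits are linked by equalities. The bits of a vertex $z$ are linked within the subtree below $z$ only if $z\in E$, or some $R$-tuple below $z$ consists of $z$ and two vertices with the same property. Every path from $y$ to a vertex in $E$ has at least $n$ tuples. So the tree contains a complete binary tree of depth $n$, and its width tends to infinity with $n$.
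\end{proof}

\end{document}
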